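\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym,theorem}

\theorembodyfont{\rm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\QED}{\hfill$\Box$\vskip0.2cm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DF}{\mathcal{D}_{\mathcal{F}}}

\title{\bfseries Completions of algebras of differentiable functions:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bland and Feinstein described the completions of normed algebras of
differentiable functions on compact plane sets by embedding them in Banach
algebras of $\F$-differentiable functions. We give a short proof of their
theorem, in a form which includes its extension by Dales and Feinstein. The
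proof rests on one lemma, which comes down to the fact that a function on an
interval with derivative zero is constant. It uses no approximation theorem,
no bisection argument and no measure theory. The lemma also gives the chain
rule, and answers a question of Chaobankoh, Feinstein and Morley.
\end{abstract}

\section{Introduction}

This paper is about the normed spaces $D^n(X)$ and $D(X,M)$ of differentiable
functions on a perfect, compact plane set $X$, which go back to Dales and
Davie \cite{DD}. These spaces can fail to be complete: $D^1(X)$ may do so even
when $X$ is a rectifiable Jordan arc \cite[Theorem 2.5]{BF}.

To describe the completions, Bland and Feinstein \cite{BF} fixed a family $\F$
of rectifiable Jordan arcs in $X$, closed under taking subarcs, and called $g$
an $\F$-derivative of $f$ when integrating $g$ along each arc in $\F$ gives
the increment of $f$. Their main theorem, which occupies Section 4 of
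\cite{BF}, is as follows. The functions with a continuous $\F$-derivative form
a Banach algebra containing $D^1(X)$. If the arcs have dense union, then
$D^n(X)$ and $D(X,M)$ lie isometrically in their $\F$-analogues, which are
complete, and so the completions are the closures there. Dales and Feinstein
\cite[Theorem 5.6]{DF} later allowed paths which are not injective. For
further work on these spaces see \cite{CFM} and \cite{Hoffmann}.

The difficulty in the theorem lies in three facts, which have been proved by
separate arguments. The first is the fundamental theorem of calculus for
functions which are differentiable only relative to the image of a rectifiable
path. This is quoted in \cite[Theorem 3.3]{BF}, where proofs by repeated
bisection are credited to Allan, K\"orner and Hayman. Frerick, Loosveldt and
Wengenroth \cite[Section 2]{FLW} prove a real-variable version by first
establishing a mean value inequality along paths and then estimating
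Riemann--Stieltjes sums. The second fact is the product rule. Its proof in
\cite[Theorem 4.9]{BF} uses Mergelyan's theorem and the connectedness of the
complement of an arc, while the proof in \cite[Theorem 5.5]{DF} uses the
Hartogs--Rosenthal theorem and bisection. The third fact is the uniqueness of
$\F$-derivatives, obtained in \cite[Lemma 4.11 and Theorem 4.12]{BF} by
another bisection.

We shall deduce each of the three in a few lines from Lemma \ref{key}. This
says that the integral condition on $f$ and $g$ is equivalent to the usual
first-order expansion at each point of the path, provided that the remainder
is compared with the length of the arc instead of the length of the chord.

The lemma has close relatives. Its proof adapts the textbook proof of the
fundamental theorem of calculus. The idea of comparing a remainder with an
auxiliary increasing function, and of getting the rules of calculus from this,
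is the basis of the monotonically controlled integral of Bendov\'a and Mal\'y
\cite{BM}. Similar expansions define Gubinelli's controlled paths \cite{Gub}.
The estimate which leads from the integral condition to the expansion appears
in the proof of \cite[Theorem 5.1]{BF}. Our contribution is to use the
equivalence, in both directions, as the only tool for $\F$-differentiation.

Section 2 recalls the classical spaces. In Section 3 we prove the lemma and
the fundamental theorem of calculus. In Section 4 we complete the proof of the
main theorem, which is stated as Theorems \ref{first} and \ref{higher}.
Section 5 contains two further applications of the lemma, and Section 6
records some open problems. The approximation results in Section 5 of
\cite{BF} concern the separate question of when the closures are the whole of
the new spaces, and we do not reprove them.

\section{Introductory concepts and notation}

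Let $X$ be a non-empty, compact plane set. We write $C(X)$ for the algebra of
continuous functions from $X$ to $\C$, and $\|f\|_E$ for the supremum of $|f|$
on a set $E$.

\begin{definition}
Suppose that $X$ is perfect. The {\it complex derivative} $f'(z)$ of a
function $f$ at $z\in X$ is the limit, if it exists, of $(f(w)-f(z))/(w-z)$ as
$w\to z$ in $X\setminus\{z\}$. For a positive integer $n$, the space $D^n(X)$
consists of the functions with continuous complex derivatives on $X$ up to
order $n$, normed by
\begin{equation}\label{normn}
\|f\|=\sum_{k=0}^n\frac{\|f^{(k)}\|_X}{k!}.
\end{equation}
For a sequence $M=(M_k)_{k\geq0}$ of positive numbers, $D(X,M)$ consists of
the functions with complex derivatives of all orders for which the norm
\begin{equation}\label{normM}
\|f\|=\sum_{k=0}^\infty\frac{\|f^{(k)}\|_X}{M_k}
\end{equation}
is finite. We call $M$ an {\it algebra sequence} if $M_0=1$ and
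\begin{equation}\label{algseq}
\binom{j+k}{j}M_jM_k\leq M_{j+k}\qquad(j,k\geq0).
\end{equation}
\end{definition}

\section{Rectifiable paths and first-order expansions}

A {\it path} in $X$ is a continuous map $\gamma:[a,b]\to X$, where $a<b$. Its
endpoints are $\gamma^-=\gamma(a)$ and $\gamma^+=\gamma(b)$, its image is
$\gamma^*$ and its length is $|\gamma|$. Its {\it subpaths} are its
restrictions to non-degenerate closed subintervals. A {\it Jordan arc} is an
injective path. As in \cite{DF}, a path is {\it admissible} if it is
rectifiable and none of its subpaths is constant.

We take for granted only the following standard facts about paths, which are
also used in the earlier proofs.

\begin{proposition}[see {\cite[Chapters 6 and 7]{Apostol}} and
{\cite[Section 1]{CFM}}]\label{standard}
Let $\gamma:[a,b]\to X$ be a rectifiable path and let $g\in C(X)$.
\begin{enumerate}
\item The Riemann--Stieltjes integral
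$\int_\gamma g=\int_a^b g(\gamma(u))\,d\gamma(u)$ is linear in $g$ and
additive over subintervals. Also $\int_\gamma1=\gamma^+-\gamma^-$ and
$|\int_\gamma g|\leq|\gamma|\,\|g\|_{\gamma^*}$.
\item If $\gamma=\beta\circ\ell$, where $\beta$ is a rectifiable path and
$\ell$ is a continuous, non-decreasing map of $[a,b]$ onto the domain of
$\beta$, then $\int_\gamma g=\int_\beta g$.
\item If $\gamma$ is not constant, then it can be written in this way with
$\beta$ parametrised by arc length. This $\beta$ is admissible and has
Lipschitz constant $1$.
\end{enumerate}
\end{proposition}

The next term is borrowed from \cite{CFM}.

\begin{definition}
Let $\gamma$ be a rectifiable path in $X$ and let $f,g\in C(X)$. Then $g$ is a
{\it $\gamma$-derivative} of $f$ if $\int_\sigma g=f(\sigma^+)-f(\sigma^-)$
for every subpath $\sigma$ of $\gamma$.
\end{definition}

Along a constant path this identity reads $0=0$. Part 2 of the proposition,
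applied to subpaths, therefore shows that $\beta$ and $\beta\circ\ell$ give
the same derivatives. So, by part 3, in proving statements about
$\gamma$-derivatives we may always assume that $\gamma$ is admissible and has
Lipschitz constant $1$.

From now on, given a path $\gamma$ and a parameter value $t$, we write
\[
z=\gamma(t),\qquad w=\gamma(t+h).
\]
The symbols $o(h)$ and $O(h)$ refer to the limit $h\to0$, with $t$ fixed and
$t+h$ in the domain of $\gamma$. No uniformity in $t$ is required. If $\gamma$
is Lipschitz, then $w-z=O(h)$.

\begin{lemma}\label{key}
Let $\gamma:[a,b]\to X$ be a Lipschitz path and let $f,g\in C(X)$. Then $g$ is
a $\gamma$-derivative of $f$ if and only if, for every $t\in[a,b]$,
\begin{equation}\label{exp}
f(w)=f(z)+g(z)(w-z)+o(h).
\end{equation}
\end{lemma}

\Proof
Set
\[
E(t)=f(\gamma(t))-\int_a^t g(\gamma(u))\,d\gamma(u)\qquad(t\in[a,b]).
\]
To say that $g$ is a $\gamma$-derivative of $f$ is to say that $E$ is
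constant. By the mean value theorem, applied to the real and imaginary parts,
this holds if and only if $E'(t)$ exists and is $0$ for every $t\in[a,b]$. Now
\[
E(t+h)-E(t)=\bigl[f(w)-f(z)-g(z)(w-z)\bigr]
-\int_t^{t+h}\bigl(g(\gamma(u))-g(z)\bigr)\,d\gamma(u).
\]
The last integral is $o(h)$, because it is taken along a path of length $O(h)$
and its integrand tends to $0$ as $u\to t$. Hence $E'(t)=0$ if and only if
(\ref{exp}) holds at $t$.
\QED

Neither $\gamma$ nor $f\circ\gamma$ need be differentiable at every point. One
could differentiate them almost everywhere, but this calls on Lebesgue's
theory, and the next theorem would then need a separate proof that
$f\circ\gamma$ is absolutely continuous. We avoid both steps by
differentiating $E$ instead.

\begin{theorem}[Fundamental theorem of calculus]\label{ftc}
Let $X$ be perfect, let $f\in D^1(X)$, and let $\gamma$ be a rectifiable path
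in $X$. Then $f'$ is a $\gamma$-derivative of $f$.
\end{theorem}

\Proof
We may assume that $|w-z|\leq|h|$. Fix $t$ and $\varepsilon>0$. By the
definition of $f'(z)$, for all small $h$ we have
\[
|f(w)-f(z)-f'(z)(w-z)|\leq\varepsilon|w-z|\leq\varepsilon|h|.
\]
So (\ref{exp}) holds with $g=f'$, and Lemma \ref{key} applies.
\QED

\section{The $\F$-differentiation spaces and the completions}

Throughout this section, $X$ is a compact plane set and $\F$ is a non-empty
set of admissible paths in $X$ which contains all subpaths of its members. We
write $Y$ for the closure of $\bigcup_{\gamma\in\F}\gamma^*$. This setting
covers both the {\it useful} sets of \cite{BF}, in which every path is a
Jordan arc, and the {\it effective} families of \cite{DF}, for which $Y=X$.

\begin{definition}
Let $f,g\in C(X)$. Then $g$ is an {\it $\F$-derivative} of $f$ if
\begin{equation}\label{Fder}
f(\gamma^+)-f(\gamma^-)-\int_\gamma g=0\qquad(\gamma\in\F).
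\end{equation}
The functions in $C(X)$ which have an $\F$-derivative form the set $\DF^1(X)$.
\end{definition}

Since $\F$ is closed under taking subpaths, (\ref{Fder}) says that $g$ is a
$\gamma$-derivative of $f$ for each $\gamma\in\F$. The condition is linear in
the pair $(f,g)$, so $\DF^1(X)$ is a vector space. We turn to products.

\begin{theorem}\label{product}
If $g_1$ and $g_2$ are $\F$-derivatives of $f_1$ and $f_2$ respectively, then
$g_1f_2+f_1g_2$ is an $\F$-derivative of $f_1f_2$.
\end{theorem}

\Proof
Take $\gamma\in\F$ and reparametrise it by arc length. Multiply the expansions
(\ref{exp}) of $f_1$ and $f_2$. Since $w-z=O(h)$, we obtain
\[
(f_1f_2)(w)=(f_1f_2)(z)+(g_1f_2+f_1g_2)(z)\,(w-z)+o(h).
\]
Now apply Lemma \ref{key}.
\QED

Subtracting two expansions, instead of multiplying them, gives uniqueness.

\begin{theorem}\label{unique}
Any two $\F$-derivatives $g_1$ and $g_2$ of a function $f$ agree on $Y$.
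\end{theorem}

\Proof
Set $g=g_1-g_2$. Take $\gamma\in\F$ and reparametrise it by arc length. By
Lemma \ref{key}, $g(z)(w-z)=o(h)$ for every $t$. Thus $\gamma'(t)$ exists and
is $0$ whenever $g(\gamma(t))\neq0$. If the continuous function $g\circ\gamma$
were non-zero somewhere, then it would be non-zero on an interval, and
$\gamma$ would be constant on that interval. As $\gamma$ is admissible, this
cannot happen. So $g$ vanishes on each $\gamma^*$ and, by continuity, on $Y$.
\QED

For $f\in\DF^1(X)$ we may therefore write $f'$ for the restriction to $Y$ of
any $\F$-derivative of $f$, and define a norm by
\[
\|f\|=\|f\|_X+\|f'\|_Y.
\]
What remains is routine. As in \cite[Section 6]{DF} and \cite{FLW}, we
identify a function with the list of its derivatives.

\begin{theorem}\label{first}
With this norm, $\DF^1(X)$ is a Banach algebra. If $X$ is perfect, then
$D^1(X)\subseteq\DF^1(X)$, and the complex derivative of each $f\in D^1(X)$ is
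an $\F$-derivative of $f$. If $Y=X$, then the inclusion is isometric.
\end{theorem}

\Proof
By Theorem \ref{product}, $\DF^1(X)$ is an algebra, and
\[
\|f_1f_2\|\leq\|f_1\|_X\|f_2\|_X+\|f_1'\|_Y\|f_2\|_X+\|f_1\|_X\|f_2'\|_Y
\leq\|f_1\|\,\|f_2\|.
\]
The map $f\mapsto(f,f')$ is a linear isometry into the Banach space
$C(X)\oplus C(Y)$, with the sum norm. By Tietze's theorem every $g\in C(Y)$
extends continuously to $X$, so the range consists of all pairs $(f,g)$ which
satisfy (\ref{Fder}). This set is closed, being an intersection of kernels of
continuous linear functionals. Hence $\DF^1(X)$ is complete. The assertions
about $D^1(X)$ follow from Theorem \ref{ftc}.
\QED

Now suppose that $Y=X$, which forces $X$ to be perfect. Then $\F$-derivatives
are unique, and we may iterate them. Define $\DF^n(X)$ and $\DF(X,M)$, with
the norms (\ref{normn}) and (\ref{normM}), by using $\F$-derivatives in place
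of complex derivatives in the definitions of $D^n(X)$ and $D(X,M)$.

\begin{theorem}\label{higher}
Suppose that $Y=X$. Let $n$ be a positive integer and let $M$ be a sequence of
positive numbers. Then $\DF^n(X)$ is a Banach algebra, and $\DF(X,M)$ is a
Banach space, which is a Banach algebra if $M$ is an algebra sequence. They
contain $D^n(X)$ and $D(X,M)$, respectively, isometrically. Hence the
completions of $D^n(X)$ and $D(X,M)$ are their closures in $\DF^n(X)$ and
$\DF(X,M)$.
\end{theorem}

\Proof
For $\DF(X,M)$, let $I=\{0,1,2,\dots\}$. For $\DF^n(X)$, let $I=\{0,\dots,n\}$
and $M_k=k!$, so that (\ref{algseq}) holds. Let $B$ be the Banach space of
families $(f_k)_{k\in I}$ in $C(X)$ for which the norm $\sum_k\|f_k\|_X/M_k$
is finite. The map $f\mapsto(f^{(k)})_{k\in I}$ is a linear isometry onto the
subspace of $B$ defined by
\[
f_k(\gamma^+)-f_k(\gamma^-)-\int_\gamma f_{k+1}=0
\qquad(\gamma\in\F;\ k,k+1\in I).
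\]
Each left-hand side is a continuous linear functional on $B$, so this subspace
is closed. This proves completeness.

Leibniz's formula follows from Theorem \ref{product} by induction. When
(\ref{algseq}) holds, it gives
\[
\sum_{m\in I}\frac{\|(fg)^{(m)}\|_X}{M_m}
\leq\sum_{j+k\in I}\binom{j+k}{j}
\frac{\|f^{(j)}\|_X\|g^{(k)}\|_X}{M_{j+k}}
\leq\|f\|\,\|g\|,
\]
so that we have a Banach algebra.

Finally, for $f$ in $D^n(X)$ or $D(X,M)$, repeated use of Theorem \ref{ftc}
shows that the successive complex derivatives of $f$ are its successive
$\F$-derivatives. So the inclusions hold and are isometric.
\QED

In particular, if the rectifiable Jordan arcs in $X$ have dense union, then we
may take $\F$ to be the set of all of them. This finishes the proof of the
theorem of Bland and Feinstein.

\section{Further results}

We give two more applications of Lemma \ref{key}. The first is the chain rule
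of \cite[Section 4]{CFM}, stated for one path at a time. The proof in
\cite{CFM} goes through a change of variable formula.

\begin{theorem}
Let $X$ and $W$ be compact plane sets, let $\gamma$ be a rectifiable path in
$X$, and let $\varphi:X\to W$ be a continuous function with a
$\gamma$-derivative $\psi$. Then $\varphi\circ\gamma$ is rectifiable. If
$f,g\in C(W)$ and $g$ is a $(\varphi\circ\gamma)$-derivative of $f$, then
$(g\circ\varphi)\psi$ is a $\gamma$-derivative of $f\circ\varphi$.
\end{theorem}

\Proof
A change of parameter in $\gamma$ induces the same change in
$\varphi\circ\gamma$, so we may assume that $\gamma$ has Lipschitz constant
$1$. Then $|\varphi(w)-\varphi(z)|\leq\|\psi\|_X|h|$, and so
$\varphi\circ\gamma$ is also Lipschitz. Lemma \ref{key}, used for
$\varphi\circ\gamma$ and then for $\gamma$, gives
\begin{align*}
f(\varphi(w))-f(\varphi(z))
&=g(\varphi(z))\bigl(\varphi(w)-\varphi(z)\bigr)+o(h)\\
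&=g(\varphi(z))\psi(z)(w-z)+o(h).
\end{align*}
A last application of the lemma completes the proof.
\QED

Chaobankoh, Feinstein and Morley \cite[Question 6.2]{CFM} asked whether a
derivative along all rectifiable Jordan arcs must be a derivative along all
admissible paths. The answer is yes.

\begin{theorem}\label{jordan}
Let $X$ be a compact plane set and let $f,g\in C(X)$. Suppose that
$\int_\sigma g=f(\sigma^+)-f(\sigma^-)$ for every rectifiable Jordan arc
$\sigma$ in $X$. Then $g$ is a $\gamma$-derivative of $f$ for every
rectifiable path $\gamma$ in $X$.
\end{theorem}

\Proof
We may assume that $\gamma$ has Lipschitz constant $1$. Suppose that
$w\neq z$. There is a path in $X$ from $z$ to $w$ of length at most $|h|$, so,
by the Arzel\`a--Ascoli theorem, there is a shortest one, $\sigma$, which we
parametrise by arc length. It is injective, since otherwise we could shorten
it by removing a loop. Hence
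\[
|f(w)-f(z)-g(z)(w-z)|=\Bigl|\int_\sigma\bigl(g-g(z)\bigr)\Bigr|
\leq|h|\max_{\zeta\in X,\ |\zeta-z|\leq|h|}|g(\zeta)-g(z)|.
\]
When $w=z$ the left-hand side is $0$. So (\ref{exp}) holds for every $t$, and
Lemma \ref{key} applies.
\QED

\section{Open problems}

Two questions from \cite{BF} are not settled by this method and, as far as we
know, remain open. In both, $\F$ is the set of all rectifiable Jordan arcs in
$X$, and these arcs are assumed to have dense union.

\medskip
1. Must $D^1(X)$ be dense in $\DF^1(X)$?

The same question is asked in \cite{CFM} for the family of all admissible
paths. By Theorem \ref{jordan}, the two families give the same algebra, so the
two questions are equivalent.

\medskip
2. Can every function in $\DF^1(X)$ be approximated in norm by rational
functions with poles off $X$?

Partial results may be found in \cite{BF} and \cite{DF}. For a real-variable
density theorem of a similar kind, see \cite[Section 4]{FLW}.

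\end{document}
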